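\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Quantum Kempf vanishing by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kempf's vanishing theorem for quantum groups, over every field
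and for every nonzero value of the parameter, by comparing two dimensions
attached to the tensor powers of one small module. Crystal bases,
Frobenius maps and ampleness are not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a semisimple algebraic group with Borel subgroup $B$. Kempf
[Ke] proved that, in any characteristic, a line bundle on $G/B$ with a
nonzero section has no higher cohomology. The standard proof, due to
Andersen [A] and Haboush [H], uses powers of the Frobenius map to reduce
to Serre's vanishing theorem. The later proofs in [KL] and [S] also end
with an appeal to Serre's theorem.

\subsection{}
For quantum groups the sheaf cohomology is replaced by the derived
functors $\HH^d$ of the induction functor of Andersen, Polo and Wen
[APW], [AW]. When one induces from the positive Borel subalgebra, Kempf's
theorem becomes the statement
\[
\HH^d(\la)=0\qquad\text{for $d>0$ and $\la$ antidominant.}
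\]
The difficult case is that of a root of unity of small order in a field
of positive characteristic. It was settled by Ryom-Hansen [RH]. His proof
combines Kashiwara's results on global bases of Demazure modules [K], a
derived version of Joseph's functors, and an ampleness theorem, for which
see [AW], [Ka] and the account in [RH, 1.6]. Woodcock [W] gave another
proof, by means of global bases and Schur algebras. For a recent use of
the theorem see [LTV].

\subsection{}
The proof given here runs as follows. An element of $\HH^d(\la)$ is
represented by a class $\xi\in\Ext^d(V,\la)$ over the Borel subalgebra,
where $V$ is a finite dimensional module for the whole quantum group. The
element is zero as soon as some surjection of such modules onto $V$ kills
$\xi$. Let $E$ be the module whose nonzero weights are the short roots.
Every nonzero invariant form $t$ on $E^{\otimes n}$ gives a surjection
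$1\otimes t\colon V\otimes E^{\otimes n}\to V$, and $(1\otimes t)^*\xi$
depends linearly on $t$. For even $n$ the space of invariant forms has
dimension at least $(\dim E)^n$ divided by a polynomial in $n$. We show
that $\Ext^d(V\otimes E^{\otimes n},\la)$ is exponentially smaller than
$(\dim E)^n$ along a sequence of even $n$. Hence some nonzero $t$ kills
$\xi$.

\subsection{}
Section 2 fixes notation and lists the textbook facts that we assume.
Section 3 contains two familiar consequences of rank one theory. We
include their proofs so that no restriction on $q$ is inherited from the
literature. The two estimates are in section 4 and the theorem is in
section 5. No result of [RH] is used, nor is the classical Kempf theorem,
which comes out as the case $q=1$.

\subsection{}
Several ingredients have earlier sources. Lemma \ref{wall} is a form of
the rank one vanishing behind Demazure's proof of Bott's theorem [D]; for
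quantum groups compare [APW, section 4]. Lemma \ref{step} is a
cohomological version of the classical rule for tensoring with a
quasi-minuscule module, as in [NP, Lemme 10.2]. The surjections
$1\otimes t$ were suggested by the embedding of a module $M$ in the
tilting module $M\otimes St_r\otimes St_r^*$, see [CEH, Remark 3.3.2];
that construction relies on Kempf's theorem. Estimates like Lemma
\ref{inv} are standard in the study of tensor powers, see [COT]. The bar
resolution and the isomorphism \eqref{swap} are used for quantum $GL_n$
in [DSY]. We have not found Proposition \ref{decay}, or the deduction of
vanishing from a comparison of growth rates, in the literature.

\section{Notation and standard facts}

\subsection{}
Let $\fg\neq0$ be a complex semisimple Lie algebra, with simple roots
$\al_i$ and simple coroots $h_i$ ($i\in I$), Weyl group $W$ and weight
lattice $P$. We write $P^+$ for the dominant weights, $P^-=-P^+$, and
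$\rho$ for half the sum of the positive roots. The relation $\mu\le\nu$
means that $\nu-\mu$ is a sum of simple roots, possibly empty.

Put $\cA=\ZZ[q,q^{-1}]$. Throughout, $k$ is an arbitrary field with an
arbitrary ring homomorphism $\cA\to k$, and $U=U^+U^0U^-$ is the
specialization to $k$ of Lusztig's divided power form of $U_q(\fg)$. The
algebras $U^+$ and $U^-$ are generated by the $e_i^{(a)}$ and the
$f_i^{(a)}$ respectively. We let $U_i^+$ be the span of the $e_i^{(a)}$
for one fixed $i$. The Borel subalgebra is $U(\fb)=U^+U^0$, and
$U(\fp_i)$ is generated by $U(\fb)$ and the $f_i^{(a)}$ for one fixed
$i$. Both are Hopf subalgebras. We use the coproduct
$e_i\mapsto e_i\otimes1+t_i\otimes e_i$, where $t_i$ acts on weight $\mu$
by $q_i^{\langle h_i,\mu\rangle}$.

\subsection{}
All modules are direct sums of weight spaces of type 1. In particular a
$U(\fb)$-module is the same as a $P$-graded $U^+$-module. Let $\cC$ be
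the category of $U$-modules in which each vector is killed by $e_i^{(a)}$
and $f_i^{(a)}$ for all $i$ and all large $a$. Let $\cC^{\ge}$ be the
category of $U(\fb)$-modules satisfying this condition for the
$e_i^{(a)}$. The induction functor $\HH^0\colon\cC^{\ge}\to\cC$ of [APW]
is characterized by Frobenius reciprocity:
\begin{equation}\label{frob}
\Hom_U(V,\HH^0(M))=\Hom_{U(\fb)}(V,M),\qquad V\in\cC,\ M\in\cC^{\ge}.
\end{equation}
Its right derived functors are denoted $\HH^d$. We write $k_\la$ for the
one dimensional $U(\fb)$-module of weight $\la$, and
$\HH^d(\la)=\HH^d(k_\la)$.

\subsection{}
Besides the triangular decomposition and the commutation formulas for
divided powers, we assume the following facts and the explicit module
recalled in \ref{defE}.

\begin{enumerate}
\item[(F1)] (PBW theorem; [L1], [L2, Chapter 41].) Given $i$, one can
order the positive roots as $\beta_1,\dots,\beta_N=\al_i$ and choose
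$e_\beta^{(a)}\in U^+$ of weight $a\beta$, with
$e_{\al_i}^{(a)}=e_i^{(a)}$, so that the monomials
$e_{\beta_1}^{(a_1)}\cdots e_{\beta_N}^{(a_N)}$ form a basis of $U^+$.
\item[(F2)] (Rank one theory; [L2, 5.2 and 41.2].) If each vector of a
$U(\fp_i)$-module is killed by $e_i^{(a)}$ and $f_i^{(a)}$ for large $a$,
then its set of weights is stable under the reflection $s_i$.
\item[(F3)] (Generic case; [J1, Chapter 5].) Over $\QQ(q)$ the finite
dimensional modules are semisimple. The simple ones are the $V(\nu)$,
$\nu\in P^+$, and their characters are given by Weyl's formula.
\end{enumerate}

\subsection{}
For a $U(\fb)$-module $M$ put $M(\mu)=M\otimes k_\mu$. This is the
$U^+$-module $M$ with its weights shifted by $\mu$. We have
\begin{equation}\label{swap}
k_\mu\otimes M\cong M(\mu).
\end{equation}
Indeed, on the left the action of $e_i^{(a)}$ is multiplied by $c_i^a$,
where $c_i=q_i^{\langle h_i,\mu\rangle}$. As the simple roots are
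linearly independent, there is a function $\chi\colon P\to k^\times$ with
$\chi(\nu+\al_i)=c_i\chi(\nu)$ for all $\nu$ and $i$. Multiplication by
$\chi(\nu)$ on $M_\nu$ gives an isomorphism from the right side to the
left.

\subsection{}\label{bar}
We take $\Ext$ in the category of all $P$-graded $U^+$-modules and put
\[
X^d(M)=\Ext^d(M,k_0),\qquad\text{so that}\qquad
\Ext^d(M,k_\la)=X^d(M(-\la)).
\]
By the long exact sequence, $\dim X^d$ is subadditive along finite
filtrations.

Let $\overline U$ be the augmentation ideal of $U^+$. The normalized bar
resolution of the trivial right $U^+$-module has terms
$\overline U^{\otimes d}\otimes U^+$. Its graded dual is a resolution
$k_0\to J^\bullet$ with
\begin{equation}\label{hom}
\Hom_{U(\fb)}(M,J^d)=\bigl((\overline U^{\otimes d}\otimes M)_0\bigr)^*
\end{equation}
for every $U(\fb)$-module $M$. Thus the $J^d$ are injective. Their
weights are $\le0$, so each $J^d(\la)$ lies in $\cC^{\ge}$. The
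resolution $k_\la\to J^\bullet(\la)$ therefore computes both
$\Ext^d(-,k_\la)$ and $\HH^d(\la)$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item If no weight of $M$ is $\le0$, then $X^d(M)=0$ for all $d$.
\item If $\mu\in P^+$ and $d>0$, then $X^d(k_\mu)=0$.
\item If $M$ is finite dimensional, then $X^d(M(\mu))$ is finite
dimensional, and it is zero for all but finitely many $\mu\in P^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of $\overline U$ are $>0$, and $\overline U^{\otimes d}$ has
finite dimensional weight spaces. No dominant weight is $<0$, and only
finitely many dominant weights lie below a given weight. Now use
\eqref{hom}.
\end{proof}

\section{Two consequences of rank one theory}

\subsection{}\label{verma}
Fix $i\in I$. Call a $U(\fp_i)$-module $M$ \emph{admissible} if there is
a finite subset of $P$ such that each weight of $M$ is $\ge$ one of its
elements, and if each string $\bigoplus_{a\in\ZZ}M_{\zeta+a\al_i}$ is
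finite dimensional. Subquotients and finite sums of admissible modules
are admissible, and (F2) applies to them.

Let $\eta\in P$ with $n=-\langle h_i,\eta\rangle\ge0$. Let $U^+v$ be the
Verma module for $U$ with lowest weight $\eta$, and let $K$ be the span
of the $e_i^{(a)}v$ with $a>n$. For $b\le a$ we have
\[
f_i^{(b)}e_i^{(a)}v=\qbin{n-a+b}{b}_i\,e_i^{(a-b)}v ,
\]
and the coefficient vanishes when $a-b\le n<a$. So $K$ is stable under
$U^-$, and
\[
\Delta_i(\eta)=U^+v/U^+K
\]
is a $U$-module. By (F1), $U^+$ is a free right $U_i^+$-module on the
monomials $y$ in the first $N-1$ root vectors. Hence
$U^+K=U^+\otimes_{U_i^+}K$, and $\Delta_i(\eta)$ has the basis
$ye_i^{(a)}v$, $0\le a\le n$. Only finitely many $y$ have their weight in
a given coset of $\ZZ\al_i$. Thus $\Delta_i(\eta)$ is admissible.

\begin{lemma}\label{finite}
In an object of $\cC^{\ge}$ or of $\cC$, every vector generates a finite
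dimensional submodule.
\end{lemma}

\begin{proof}
Let $z$ be a weight vector, killed by all $e_i^{(a)}$ with $a>n$. As a
vector space, $U^+z$ is a quotient of
$Y=U^+/\sum_{i,\,a>n}U^+e_i^{(a)}$. We may regard $Y$ as a $U$-module
which is a quotient of $\Delta_i(-n\rho)$ for every $i$. By (F2) its set
of weights is $W$-stable. These weights are $\ge-n\rho$, hence also
$\le n\rho$, and so $\dim Y<\infty$. For an object of $\cC$ the same
argument applies to $U^-$, and $Uz=U^-U^+z$.
\end{proof}

\subsection{}
The second consequence concerns weights on a wall.

\begin{lemma}\label{wall}
If $M$ is an admissible $U(\fp_i)$-module and
$\langle h_i,\mu\rangle=-1$, then $X^d(M(\mu))=0$ for all $d$.
\end{lemma}

\begin{proof}
First let $M=\Delta_i(\eta)$. The $U_i^+$-module $K$ has a free
resolution whose generators have weights $\eta+a\al_i$ with $a>n$.
Inducing it to $U^+$, we see that $M(\mu)$ has a free resolution whose
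generators have weights $\mu+\eta+a\al_i$ with $a=0$ or $a>n$. The value
of $h_i$ on such a weight is $2a-n-1\ne0$. So no term of the resolution
has a nonzero map to $k_0$, and the claim holds.

In general we use induction on the size of the finite set
\[
S(M)=\{\zeta\in P\mid \zeta'\le\zeta\le-\mu
\text{ for some weight $\zeta'$ of $M$}\}.
\]
If it is empty, Lemma \ref{weights}(1) applies. Otherwise a minimal
element $\eta$ of $S(M)$ is a minimal weight of $M$. Put
$n=-\langle h_i,\eta\rangle$. By (F2) and minimality, $n\ge0$ and
$\eta+a\al_i$ is not a weight of $M$ for $a>n$. Hence there is a
$U(\fp_i)$-map $\Delta_i(\eta)^{\oplus\dim M_\eta}\to M$ which is
bijective in weight $\eta$. Its kernel and cokernel are admissible, and
their sets $S$ lie in $S(M)\setminus\{\eta\}$. The claim holds for them
by induction. By the long exact sequence it holds for the image, and then
for $M$.
\end{proof}

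\section{Tensor powers of the short root module}

\subsection{}\label{defE}
A root is called \emph{short} if it has minimal length in its irreducible
component. Every root is a sum of short roots. If $\beta$ is short, then
\begin{equation}\label{short}
|\langle h_i,\beta\rangle|\le1\qquad\text{unless }\beta=\pm\al_i .
\end{equation}
Over $\QQ(q)$, consider the sum of the modules $V(\theta)$, where
$\theta$ runs through the highest short roots of the components. It is
written out in [J1, 5A.2]. It has a basis consisting of vectors $x_\beta$
of weight $\beta$, for $\beta$ short, and $y_j$ of weight $0$, for
$\al_j$ short. The action is
\begin{align*}
e_ix_{\beta}&=x_{\beta+\al_i},& f_ix_{-\beta}&=x_{-\beta-\al_i}
 &&\text{if }\langle h_i,\beta\rangle=-1,\\
e_ix_{-\al_i}&=y_i,& f_ix_{\al_i}&=y_i&&\text{if $\al_i$ is short},\\
e_iy_j&=c_{ij}x_{\al_i},& f_iy_j&=c_{ij}x_{-\al_i}
 &&\text{if $\al_i$ is short},
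\end{align*}
and is zero in all other cases. Here $c_{ii}=[2]_i$, and
$c_{ij}=-\langle h_i,\al_j\rangle$ for $j\ne i$. For short $\al_i$, the
operators $e_i^{(2)}$ and $f_i^{(2)}$ send $x_{-\al_i}$ to $x_{\al_i}$
and $x_{\al_i}$ to $x_{-\al_i}$ respectively. In all other cases the
higher divided powers kill the basis vectors. So the $\cA$-span of the
basis is stable under all divided powers, and it specializes to a
$U$-module $E$.

Put $D=\dim E$, and let $\Lambda$ be the list of the $D$ weights of $E$,
repeated according to multiplicity.

\begin{lemma}\label{inv}
For even $n$ we have
$\dim\Hom_U(E^{\otimes n},k)\ge D^n/(n+1)^{\dim\fg}$.
\end{lemma}

\begin{proof}
This space consists of the linear forms on the zero weight space of
$E^{\otimes n}$ that solve a linear system with coefficients in $\cA$.
Specialization cannot increase the rank of the system, so we may take
$k=\QQ(q)$.

Write $E^{\otimes n/2}=\bigoplus V(\nu)^{\oplus m_\nu}$, summed over
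the $\nu$ that occur. By (F3) this module is self-dual, since its
character is. Hence
\[
\dim\Hom_U(E^{\otimes n},k)=\dim\End_U(E^{\otimes n/2})=\sum m_\nu^2 .
\]
Each $\nu$ has $0\le\langle h_i,\nu\rangle\le n$ for all $i$. So there
are at most $(n+1)^{|I|}$ of them, and Weyl's formula gives
$\dim V(\nu)\le(n+1)^N$. By the Cauchy--Schwarz inequality,
\[
D^n=\Bigl(\sum m_\nu\dim V(\nu)\Bigr)^2\le(n+1)^{|I|+2N}\sum m_\nu^2 .
\qedhere
\]
\end{proof}

\subsection{}
The next lemma removes one tensor factor $E$ without leaving the dominant
chamber.

\begin{lemma}\label{step}
Let $M$ be a finite dimensional $U$-module and $\mu\in P^+$. Then for
all $d$
\[
\dim X^d(M\otimes E(\mu))\ \le
\sum_{\beta\in\Lambda,\ \mu+\beta\in P^+}\dim X^d(M(\mu+\beta)).
\]
\end{lemma}

\begin{proof}
Filter the $U(\fb)$-module $E$ by the height of its weights, keeping the
heights $-1$ and $0$ together in one layer. That layer is the direct sum,
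over the short $\al_i$, of two dimensional modules $L_i$ with basis
$x_{-\al_i}$ and $y_i=e_ix_{-\al_i}$. The other layers are sums of
modules $k_\beta$, where $\beta$ is short and $-\beta$ is not simple. We
estimate the contribution of each piece to $M\otimes E(\mu)$.

Suppose $\langle h_i,\mu\rangle=0$. The weights of $L_i(\mu+\rho)$ take
the values $-1$ and $1$ on $h_i$, so $L_i(\mu+\rho)$ extends to a
$U(\fp_i)$-module. Explicitly, it is the quotient of
$\Delta_i(\mu+\rho-\al_i)$ by the weight spaces outside its lowest
$\al_i$-string. Now
\[
M\otimes L_i(\mu)=\bigl(M\otimes L_i(\mu+\rho)\bigr)(-\rho),
\]
so this piece contributes nothing, by Lemma \ref{wall}.

If $\langle h_i,\mu\rangle\ge1$, break $L_i$ into $k_0$ and $k_{-\al_i}$.
All remaining pieces then have the form $M(\mu+\beta)$, and by
\eqref{short} they satisfy $\langle h_j,\mu+\beta\rangle\ge-1$ for all
$j$. Either $\mu+\beta$ is dominant, or Lemma \ref{wall} shows that the
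piece contributes nothing.
\end{proof}

Induction on $n$, starting from Lemma \ref{weights}(2), now gives
\begin{equation}\label{acyclic}
X^d(E^{\otimes n}(\mu))=0\qquad\text{for }d>0,\ n\ge0,\ \mu\in P^+ .
\end{equation}

\subsection{}
With an arbitrary module $V$ in front of $E^{\otimes n}$ the groups need
not vanish, but they grow more slowly than $D^n$.

\begin{proposition}\label{decay}
Let $V$ be a finite dimensional $U$-module and $d>0$. There are a
constant $C$ and an even integer $m>0$ such that
\[
\dim X^d(V\otimes E^{\otimes mj}(\mu))\le C\,(D^m-1)^j
\qquad\text{for all }j\ge0,\ \mu\in P^+ .
\]
\end{proposition}

\begin{proof}
Put $a_n(\mu)=\dim X^d(V\otimes E^{\otimes n}(\mu))$ for $\mu\in P^+$,
and $a_n(\mu)=0$ for all other $\mu\in P$. By Lemma \ref{weights}(3),
$C=\sup a_0$ is finite. By Lemma \ref{step},
\begin{equation}\label{walk}
a_{n+1}(\mu)\le\sum_{\beta\in\Lambda}a_n(\mu+\beta)
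\qquad\text{for all }\mu\in P .
\end{equation}

Choose a positive multiple $\gamma$ of $2\rho$ such that $\gamma+\zeta$
is dominant for every weight $\zeta$ of $V$. As a $U(\fb)$-module, $V$ is
filtered by the $k_\zeta$. So by \eqref{swap}, the module
$V\otimes E^{\otimes n}(\mu+\gamma)$ is filtered by the modules
$E^{\otimes n}(\mu+\gamma+\zeta)$. Hence \eqref{acyclic} gives
\begin{equation}\label{deep}
a_n(\mu+\gamma)=0\qquad\text{for all }n\ge0,\ \mu\in P^+ .
\end{equation}

Since $\gamma$ is a sum of roots, it is a sum of $m$ members of $\Lambda$
for some $m>0$. We may take $m$ even, because $0\in\Lambda$. Apply
\eqref{walk} $m$ times. For $\mu\in P^+$ this bounds $a_{n+m}(\mu)$ by a
sum of $D^m$ values of $a_n$. One of them is $a_n(\mu+\gamma)$, which is
zero by \eqref{deep}. Therefore $\sup a_{n+m}\le(D^m-1)\sup a_n$, and the
proposition follows.
\end{proof}

\section{Kempf vanishing}

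\subsection{}
It remains to compare the two estimates.

\begin{theorem}\label{main}
Let $k$ be any field, with $q$ specialized to any element of $k^\times$.
If $\la\in P^-$, then $\HH^d(\la)=0$ for all $d>0$.
\end{theorem}

\begin{proof}
By \ref{bar}, the modules $\HH^d(\la)$ are the cohomology of the complex
$R^\bullet=\HH^0(J^\bullet(\la))$. Denote its differential by $\partial$.
By \eqref{frob}, for every finite dimensional $U$-module $M$ the complex
$\Hom_U(M,R^\bullet)$ has cohomology $\Ext^\bullet(M,k_\la)$, naturally
in $M$.

Let $d>0$ and let $z\in R^d$ satisfy $\partial z=0$. By Lemma
\ref{finite}, $V=Uz$ is finite dimensional. The inclusion
$\varphi\colon V\to R^d$ is a cocycle in $\Hom_U(V,R^\bullet)$. Consider
the linear map
\[
\Hom_U(E^{\otimes n},k)\longrightarrow
\Ext^d(V\otimes E^{\otimes n},k_\la),\qquad
t\longmapsto[\varphi\circ(1\otimes t)].
\]
Its target is $X^d(V\otimes E^{\otimes n}(-\la))$, and $-\la$ is
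dominant. Take $C$ and $m$ from Proposition \ref{decay}, and let $n=mj$
with $j$ so large that
\[
C\,(D^m-1)^j<\frac{D^{mj}}{(mj+1)^{\dim\fg}} .
\]
By Lemma \ref{inv} the source then has larger dimension than the target,
so the kernel contains some $t\ne0$. This means that
$\varphi\circ(1\otimes t)=\partial\circ\psi$ for some
$\psi\colon V\otimes E^{\otimes n}\to R^{d-1}$. Since $t\neq0$, the map
$1\otimes t\colon V\otimes E^{\otimes n}\to V$ is surjective. Hence
$z\in V\subset\partial R^{d-1}$.
\end{proof}

\subsection{}
The value $q=1$ is allowed in the theorem, and it gives Kempf's original
result.

\begin{corollary}
Let $G$ be a split simply connected semisimple group over a field $k$,
and let $B$ be the Borel subgroup of the positive roots. Then
$R^d\operatorname{ind}_B^G\la=0$ for $d>0$ and $\la\in P^-$.
\end{corollary}

\begin{proof}
At $q=1$ the $U$-modules considered here are the weight modules for the
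hyperalgebra of $G$, and likewise for $B$; see [L1]. By Lemma
\ref{finite} and [J2, II.1.20], $\cC$ and $\cC^{\ge}$ are the categories
of rational $G$-modules and rational $B$-modules. Then \eqref{frob}
identifies $\HH^0$ with $\operatorname{ind}_B^G$, and Theorem \ref{main}
applies.
\end{proof}

\end{document}
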